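\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\up}{\R^{n+1}_{+}}
\newcommand{\lo}{\R^{n+1}_{-}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Entropy--Energy Inequalities with Distance Weight\\ and the Modular Hamiltonian of the Free Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants independent of the mass, the quadratic form of the vacuum modular Hamiltonian of the free scalar field on regions of general shape. The entropy of a Klein--Gordon wave in any open set controls its energy weighted by the distance to the boundary, together with an $H^{1/2}$ norm. The reverse inequality holds under an exterior corkscrew condition, hence for all convex and all bounded Lipschitz domains. For balls in dimension $n\geq3$ we obtain the upper bound with the optimal weight. This gives an explicit Bekenstein inequality for waves that are not localized, and answers for these balls a question of Hollands, Longo and Morsella. For every convex region we prove that the weight tends to $2\pi$ times the distance as the mass tends to infinity.
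\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

For the free scalar field of mass $m$, the Bisognano--Wichmann theorem \cite{BW} leads to the identity
\begin{equation}\label{bw}
S(\Phi|\R^n_+)=2\pi\int_{\R^n_+}x_n\,T_{00}\,dx,\qquad T_{00}=\tfrac12\left(g^2+|\nabla f|^2+m^2f^2\right),
\end{equation}
see \cite{CLR}, \cite{CGP}. Here $\R^n_+=\{x_n>0\}$, and $\Phi=(f,g)$ is a Klein--Gordon wave with Cauchy data $f,g\in C_0^\infty(\R^n)$. The entropy $S(\Phi|\Om)$ of the wave in a region $\Om$ is the relative entropy between its coherent state and the vacuum, on the algebra of $\Om$. For waves localized in $\Om$ it is the quadratic form of the one-particle modular Hamiltonian $-\log\Delta_\Om$.

Now let $\Om\subsetneq\R^n$ be open and let $d(x)=\dist(x,\R^n\setminus\Om)$. The modular Hamiltonian is then nonlocal in general. Still, it is widely expected to behave like the energy density with a local inverse temperature proportional to $d(x)$. This picture is the working hypothesis of \cite{SM}, and it underlies the lattice and experimental work reviewed in \cite{DEFV}. For waves, the question is whether
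\begin{equation}\label{problem}
S(\Phi|\Om)\quad\text{is comparable to}\quad\int_\Om d(x)\,T_{00}\,dx,
\end{equation}
up to a lower order term in $f$. Earlier work has gone along two lines.

The first seeks exact formulas. For $m=0$ and the ball $B_R=\{r=|x|<R\}$, conformal symmetry gives
\begin{equation}\label{hl}
S(\Phi|B_R)=2\pi\int_{B_R}\frac{R^2-r^2}{2R}\,T_{00}\,dx+\frac{\pi(n-1)}{2R}\int_{B_R}f^2dx,
\end{equation}
see \cite{HL}, \cite{LM}. For $m>0$ and an interval in one dimension, the small and large mass regimes are studied in \cite{Ba}, and a spectral representation was recently found in \cite{AF}. The leading high frequency terms for some other regions are computed in \cite{ABCH}, \cite{ACHP}. There is also a general operator formula \cite{FG}, \cite{BCM}, which was evaluated numerically for balls in \cite{BCM}. To describe the outcome, define $M$ by
\[
S((0,g)|\Om)=\pi\pr{g}{Mg}.
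\]
The computations indicate that $M$ rises from the parabola in (\ref{hl}) towards the triangular profile $R-r$ as the mass grows. Related numerical evidence is given in \cite{EDTP}, \cite{JT}, \cite{MT}.

The second line seeks inequalities, by comparing $\Om$ with a larger or smaller region for which a formula is known \cite{L}, \cite{CMS}. The closest result to ours is due to Hollands, Longo and Morsella \cite{HLM}. If $\Om$ lies in a slab of width $2R$ and the data are supported in $\overline\Om$, they prove the Bekenstein inequality
\begin{equation}\label{bek}
S(\Phi|\Om)\leq2\pi R\int_\Om T_{00}\,dx,
\end{equation}
so that $0\leq M\leq R$. Without the support condition (\ref{bek}) is false, and they ask which term has to be added. They obtain such a term as the minimum of an exterior variational problem, and leave its estimate open.

As far as we know, for $n\ge2$ the only bounded region for which (\ref{problem}) was known is the ball with $m=0$. Our main purpose is to settle (\ref{problem}) for general regions and all masses.

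We fix the setting. Throughout $n\geq1$ and $m\geq0$, with $m>0$ if $n=1$. Let $\om=(-\Delta+m^2)^{1/2}$, and let $\HH_\pm$ be the completion of the real space $C_0^\infty(\R^n)$ in the norm $\|f\|_\pm^2=\pr{f}{\om^{\pm1}f}$. The brackets denote the $L^2$ pairing. The one-particle space is $\HH=\HH_+\oplus\HH_-$, with
\[
\|(f,g)\|_\HH^2=\tfrac12\left(\|f\|_+^2+\|g\|_-^2\right),\qquad i(f,g)=(\om^{-1}g,-\om f).
\]
Let $\HH_\pm(\Om)$ be the closure of $C_0^\infty(\Om)$ in $\HH_\pm$. The algebra of $\Om$ is generated by the Weyl operators of $\HH_+(\Om)\oplus\HH_-(\Om)$. We also need the restriction norm
\[
\|f\|_{+,\Om}=\inf\{\|\tilde f\|_+:\ \tilde f\in\HH_+,\ \tilde f=f\text{ in }\Om\}.
\]
An integral of $T_{00}$ over $\Om$ is understood to be $+\infty$ unless $g$ and $\nabla f$ belong to $L^2_{loc}(\Om)$.

We say that $\Om$ satisfies the \emph{exterior corkscrew condition} with constant $\kappa>0$ if
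\begin{equation}\label{cork}
B(\xi,r)\setminus\Om\ \text{ contains a ball of radius }\kappa r,\qquad\text{for all }\xi\in\partial\Om,\ r>0.
\end{equation}
Convex sets satisfy it with $\kappa=\frac12$. Bounded Lipschitz domains satisfy it too, as do many sets with fractal boundary. Our main result is the following.

\begin{theorem}[\textbf{Entropy--Energy Inequalities, General Regions}]\label{th1}
Let $\Om\subsetneq\R^n$ be a nonempty open set.

\noindent{\bf(i)} There is $c>0$, depending only on $n$, such that for every mass and every $\Phi=(f,g)\in\HH$,
\begin{equation}\label{lower}
S(\Phi|\Om)\geq c\left(\int_\Om d\,T_{00}\,dx+\|f\|_{+,\Om}^2\right).
\end{equation}
{\bf(ii)} If $\Om$ satisfies (\ref{cork}), there is $C$, depending only on $n$ and $\kappa$, such that for every mass and every $\Phi\in\HH$,
\begin{equation}\label{upper}
S(\Phi|\Om)\leq C\left(\int_\Om d\,T_{00}\,dx+\|f\|_{+,\Om}^2\right).
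\end{equation}
\end{theorem}

Under (\ref{cork}) the theorem describes all waves of finite entropy, and shows that $M$ is comparable to multiplication by $d$. Part (ii) needs some assumption on the complement: if $n\geq2$ and the complement is a point, every nonzero wave has infinite entropy. We do not determine the best constants $c$ and $C$.

On Lipschitz domains the last term simplifies. We write $A\sim B$ if $cB\leq A\leq CB$ with positive constants $c$, $C$.

\begin{theorem}[\textbf{Lipschitz Domains \& Inner Radius}]\label{th2}
The following hold with constants independent of $m$ and $\Phi$.

\noindent{\bf(i)} If $\Om$ is the region above the graph of a Lipschitz function, then $S(\Phi|\Om)\sim\int_\Om d\,T_{00}\,dx$.

\noindent{\bf(ii)} If $n\geq2$ and $\Om$ is a bounded Lipschitz domain, then
\[
S(\Phi|\Om)\sim\int_\Om d\,T_{00}\,dx+\int_\Om f^2dx.
\]
{\bf(iii)} If $\Om$ satisfies (\ref{cork}) and $R_{in}=\sup d<\infty$, then for $f,g\in C_0^\infty(\Om)$,
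\[
S(\Phi|\Om)\leq C(n,\kappa)\,R_{in}\int_\Om T_{00}\,dx.
\]
\end{theorem}

In part (iii) the width in (\ref{bek}) is replaced by the inner radius. For a thin spherical shell, say, this is arbitrarily smaller.

For the ball we can keep the exact constant of (\ref{bw}).

\begin{theorem}[\textbf{The Ball, Sharp Upper Bound \& Bekenstein Inequality}]\label{th3}
Let $n\geq3$ and $m\geq0$.

\noindent{\bf(i)} For every $\Phi\in\HH$,
\begin{equation}\label{ball}
S(\Phi|B_R)\leq2\pi\int_{B_R}(R-r)\,T_{00}\,dx+\frac{\pi(n-1)}{2}\int_{B_R}\frac{f^2}{r}\,dx.
\end{equation}
In particular $M\leq R-r$.

\noindent{\bf(ii)} For every $\Phi\in\HH$ with finite energy in $B_R$, whatever its support,
\begin{equation}\label{bek2}
S(\Phi|B_R)\leq2\pi R\int_{B_R}T_{00}\,dx+\pi\int_{\partial B_R}f^2 .
\end{equation}
\end{theorem}

Our last result proves the triangular profile for all convex regions. It also shows that $R-r$ is the smallest weight which bounds $M$ in the ball for all masses.

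\begin{theorem}[\textbf{Large Mass Limit}]\label{th4}
Let $\Om\subsetneq\R^n$ be open, let $f,g\in C_0^\infty(\R^n)$, and let $\Phi_m$ be the wave of mass $m$ with data $(f/m,g)$.

\noindent{\bf(i)} We have $\displaystyle\liminf_{m\to\infty}S(\Phi_m|\Om)\geq\pi\int_\Om d\,(f^2+g^2)\,dx$.

\noindent{\bf(ii)} If $\Om$ is convex, then
\[
\lim_{m\to\infty}S(\Phi_m|\Om)=\pi\int_\Om d\,(f^2+g^2)\,dx=\lim_{m\to\infty}2\pi\int_\Om d\,T_{00}\,dx.
\]
\end{theorem}

The proofs start from a formula that expresses the entropy through the cost of approximating the data in $\Om$ by fields generated outside $\Om$. It is a variational version of the known formulas \cite{FG}, \cite{CLR}, \cite{BCD}; a lattice form of it appears in \cite{AF}. We localize the problem by viewing $\om$ as a Dirichlet to Neumann map \cite{CS}. Hardy inequalities in the extended space, with weights built from $d$ and the extra variable, were used for the fractional Laplacian on domains in \cite{FMT}, and we use inequalities of this kind in Section \ref{s4}. The lower bound follows the pattern of Bernstein's inverse theorems in approximation theory. The upper bound rests on propagation of smallness, which is also the tool behind the quantitative Runge approximation of \cite{RS}. Theorem \ref{th3} comes from a comparison principle for transfer matrices, a differential relative of Furuta's inequality for the chaotic order \cite{FFK}, \cite{Sa}.

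\section{The Entropy and the Extension Problem}\label{s2}

This section collects the formulas used in the rest of the paper. For $\ph\in\HH_+$ and $h\in\HH_-$ put
\[
e_+(\ph)=\inf_{h'\in C_0^\infty(\Om)}\|\ph-\om^{-1}h'\|_+,\qquad e_-(h)=\inf_{\ph'\in C_0^\infty(\Om)}\|\ph'-\om^{-1}h\|_+ .
\]
Clearly $e_+(\ph)\leq\|\ph\|_+$ and $e_-(h)\leq\|h\|_-$. For $\tau>0$ define
\begin{equation}\label{ab}
\alpha(\tau,g)=\sup_{\ph}\frac{\pr{g}{\ph}^2}{\|\ph\|_+^2+\sinh^2\!\tau\;e_+(\ph)^2},\qquad
\beta(\tau,f)=\sup_{h}\frac{\pr{f}{h}^2}{\|h\|_-^2+\sinh^2\!\tau\;e_-(h)^2},
\end{equation}
where $\ph$ and $h$ run over the nonzero elements of $C_0^\infty(\Om)$. Both are squares of seminorms, nonincreasing in $\tau$ and nondecreasing in $\Om$. For $0<t<1$ we also set
\begin{equation}\label{IJ}
\begin{gathered}
Q_t(\ph,h)=\pr{\ph}{\om\ph}+\pr{h}{\om^{-1}h}-2t\pr{\ph}{h},\\
I_t(g)=\sup_{\ph,h\in C_0^\infty(\Om)}\big[2\pr{g}{\ph}-Q_t(\ph,h)\big],\qquad
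J_t(f)=\sup_{\ph,h\in C_0^\infty(\Om)}\big[2\pr{f}{h}-Q_t(\ph,h)\big].
\end{gathered}
\end{equation}

\begin{lemma}\label{l21}
Let $\Phi=(f,g)\in\HH$.

\noindent(i) We have
\begin{equation}\label{formula}
S(\Phi|\Om)=\int_0^\infty\big(\alpha(\tau,g)+\beta(\tau,f)\big)\,d\tau=\int_0^1\big(I_t(g)+J_t(f)\big)\,dt.
\end{equation}
(ii) For each $\tau>0$ there are $f_1,p\in\HH_+$ and $g_1,k\in\HH_-$, with $p=k=0$ in $\Om$, such that
\[
g=g_1+\om p,\qquad f=f_1+\om^{-1}k\qquad\text{in }\Om,
\]
\[
\alpha(\tau,g)=\|g_1\|_-^2+\frac{\|p\|_+^2}{\sinh^2\tau},\qquad\beta(\tau,f)=\|f_1\|_+^2+\frac{\|k\|_-^2}{\sinh^2\tau}.
\]
\end{lemma}

\begin{proof}
The first equality in (\ref{formula}) is derived in subsection \ref{a1}. Minimizing in $h$ we find
\[
\inf_hQ_t(\ph,h)=(1-t^2)\|\ph\|_+^2+t^2e_+(\ph)^2 .
\]
Hence, with $t=\tanh\tau$, we have $I_t=\alpha/(1-t^2)$, and likewise $J_t=\beta/(1-t^2)$. This gives the second equality.

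For (ii), let $\Pi$ be the orthogonal projection of $\HH_+$ onto the functions vanishing in $\Om$. Then $e_+(\ph)=\|\Pi\ph\|_+$. Let $\ph_0\in\HH_+(\Om)$ represent the functional $\pr{g}{\cdot}$ in the Hilbert norm given by the denominator of $\alpha$. Then $g_1=\om\ph_0$ and $p=\sinh^2\!\tau\;\Pi\ph_0$ have the required properties. The argument for $f$ is the same, with $\HH_+$ and $\HH_-$ exchanged.
\end{proof}

We write $X=(x,y)\in\R^{n+1}$, identify $\R^n$ with $\{y=0\}$, and set $\R^{n+1}_\pm=\{\pm y>0\}$. For functions of $X$, the operators $\nabla$ and $\Delta$ act on all $n+1$ variables, and
\[
Dw=(\nabla w,\,mw).
\]
By a \emph{solution} we mean a function with $\Delta w=m^2w$. In that case $w(X)e^{imz}$ is harmonic in $(X,z)\in\R^{n+2}$. Thus the interior estimates for harmonic functions apply to solutions, with constants independent of $m$. We denote the norm of $L^2(A)$ by $\|\cdot\|_A$.

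For $f\in\HH_+$, the extension $\PP f(\cdot,y)=e^{-y\om}f$ is a solution in $\up$. It minimizes $\int|DF|^2$ among the extensions $F$ of $f$, and
\begin{equation}\label{ext}
\|D\PP f\|_{\up}=\|f\|_+,\qquad\int_{\up}D\PP f\cdot D\Psi=\pr{\om f}{\Psi(\cdot,0)},\quad\Psi\in H^1(\up).
\end{equation}
The odd reflection of $\PP f$ is a solution across any open part of $\R^n$ where $f=0$. The even reflection is a solution across any open part where $\om f=0$.

Finally we fix a large constant $\Lambda=\Lambda(n)$. Subdividing a Whitney decomposition \cite{St}, we partition $\Om$ into cubes $q$, of side $\ell_q$, with
\[
2\Lambda\ell_q\leq d\leq C(n)\,\ell_q\qquad\text{on }q.
\]
We write $Kq$ for the concentric dilate of $q$. Let $B_q\subset\R^{n+1}$ be the concentric ball of radius $\Lambda\ell_q$, and $B_q^+$ its upper half. These balls have bounded overlap, and $B_q\cap\R^n\subset\Om$. Rescaling a cube to unit size only changes the value of $m$.

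\section{The Lower Bound}\label{s3}

In this section we prove Theorem \ref{th1}(i); all constants depend only on $n$. The point is that the terms $\om p$ and $\om^{-1}k$ of Lemma \ref{l21} are analytic in $\Om$. They cannot reproduce frequencies much larger than $\tau/d$.

We first work with $q=(-\frac12,\frac12)^n$. On $2q$ write $x_j=\cos\theta_j$ with $0<\theta_j<\pi$. For $\nu\in\{1,2,\dots\}^n$ set
\[
\psi_\nu(x)=\prod_{j=1}^n\sin^2\theta_j\,\sin(\nu_j\theta_j),\qquad\lambda_\nu=m+\nu_1+\dots+\nu_n .
\]
Extended by zero, $\psi_\nu$ belongs to $H^1(\R^n)$. For $G\in\HH_-$ define
\[
\gamma(\tau)=\sum_{\lambda_\nu>2\tau}\frac{\pr{G}{\psi_\nu}^2}{\lambda_\nu}.
\]

\begin{lemma}\label{l31}
(i) If $\gamma$ is integrable, then $G$ is square integrable near $\bar q$ and $\int_qG^2\leq C\int_0^\infty\gamma\,d\tau$.

\noindent(ii) Suppose that $G=G_1+w(\cdot,0)$ in $B_q\cap\R^n$, where $G_1\in\HH_-$ and $w$ is a solution in $B_q$. Then, with $v=\PP\om^{-1}G_1$,
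\[
\gamma(\tau)\leq C\|Dv\|_{B_q^+}^2+Ce^{-2\tau}\|w\|_{B_q}^2 .
\]
\end{lemma}

\begin{proof}
We have $\int_0^\infty\gamma\,d\tau=\frac12\sum\pr{G}{\psi_\nu}^2$. Given $\chi\in C_0^\infty(\frac32q)$, expand $\chi/\prod\sin^2\theta_j$ in a sine series. This gives $\chi=\sum c_\nu\psi_\nu$, with rapidly decreasing coefficients and $\sum c_\nu^2\leq C\int\chi^2$. Therefore $\pr{G}{\chi}^2\leq C\int\chi^2\cdot\int\gamma$, which proves (i).

For (ii), take finitely many numbers $c_\nu$ and put
\[
\Psi(x,y)=(1-y)_+\sum c_\nu e^{-\lambda_\nu y}\psi_\nu(x).
\]
Since $\partial_{x_j}=-(\sin\theta_j)^{-1}\partial_{\theta_j}$ and $dx\leq d\theta$, Parseval's identity in $\theta$ gives $\int|D\Psi|^2\leq C\sum\lambda_\nu c_\nu^2$. By (\ref{ext}) and duality,
\begin{equation}\label{31}
\sum_\nu\frac{\pr{G_1}{\psi_\nu}^2}{\lambda_\nu}\leq C\|Dv\|_{B_q^+}^2 .
\end{equation}

Next, $w(X)e^{imz}$ is harmonic in the ball of radius $\Lambda$ in $\R^{n+2}$. If $\Lambda$ is large enough, it extends holomorphically to the polydisc of radius $2$, where it is bounded by $C\|w\|_{B_q}$. Taking $z=-i$ and using $\cosh1<2$, we get
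\[
|w(\cos\theta_1,\dots,\cos\theta_n,0)|\leq Ce^{-m}\|w\|_{B_q}\qquad\text{for }|\mathrm{Im}\,\theta_j|\leq1.
\]
Up to a constant factor, $\pr{w(\cdot,0)}{\psi_\nu}$ is a Fourier coefficient of the odd periodic function $w(\cos\theta_1,\dots,\cos\theta_n,0)\prod\sin^3\theta_j$. Shifting the contours gives
\[
|\pr{w(\cdot,0)}{\psi_\nu}|\leq Ce^{-\lambda_\nu}\|w\|_{B_q}.
\]
Since $\sum_{\lambda_\nu>2\tau}e^{-2\lambda_\nu}\leq Ce^{-2\tau}$, this and (\ref{31}) prove (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} part (i)]
Since $e_-(h)\leq\|h\|_-$, we have $\beta(\tau,f)\geq\|f\|_{+,\Om}^2/\cosh^2\tau$. Integration gives $S(\Phi|\Om)\geq\|f\|^2_{+,\Om}$.

Let $G\in\HH_-$ be one of $g$, $\partial_jf$, $mf$. Fix $\tau$ and apply Lemma \ref{l21}(ii). Let $U$ be the odd reflection of $\PP p$ and $V$ the even reflection of $\PP\om^{-1}k$. Both are solutions in every $B_q$. In $\Om$ we have $G=G_1+w(\cdot,0)$, where the pair $(G_1,w)$ is respectively
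\[
(g_1,-\partial_yU),\qquad(\partial_jf_1,\partial_jV),\qquad(mf_1,mV).
\]
By (\ref{ext}), in each case
\[
\|G_1\|_-^2\leq\alpha+\beta,\qquad\|w\|_{\R^{n+1}}^2\leq2\sinh^2\!\tau\;(\alpha+\beta).
\]
For each cube $q$ we form the function $\gamma$ of the rescaled $G$, multiply it by $\ell_q^{n+1}$, and call the result $\gamma_q$. With $v=\PP\om^{-1}G_1$, Lemma \ref{l31} then reads
\[
\ell_q\int_qG^2\leq C\int_0^\infty\gamma_q\,d\tau,\qquad\gamma_q(\tau)\leq C\|Dv\|^2_{B_q^+}+Ce^{-2\tau}\|w\|^2_{B_q}.
\]
By bounded overlap, $\sum_q\gamma_q(\tau)\leq C(\alpha(\tau,g)+\beta(\tau,f))$. We integrate in $\tau$ and use (\ref{formula}) to obtain $\int_\Om d\,G^2\leq CS(\Phi|\Om)$. Summing over the choices of $G$ gives (\ref{lower}).
\end{proof}

\section{Some Weighted Inequalities}\label{s4}

Here we prove the estimates behind the upper bound. We assume (\ref{cork}), and constants depend on $n$ and $\kappa$. For $X\in\up$ let
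\[
\delta(X)=\dist(X,\partial\Om),\qquad\sigma(X)=\frac{\dist(X,\Om)}{\delta(X)},\qquad A_\theta=\{X\in\up:\sigma(X)\geq\theta\}.
\]
Thus $\sigma=y/(d^2+y^2)^{1/2}$ if $x\in\Om$, and $\sigma=1$ otherwise. In both cases $\sigma\geq y/\delta$. On $B_q^+$ we have $\delta\sim\ell_q$ and $\sigma\sim y/\ell_q$. We fix $\theta=\theta(n)>0$ so small that $A_\theta$ contains all the sets $B_q\cap\{y>\ell_q/4\}$, as well as the part of $\up$ outside the boxes $q\times(0,\ell_q)$.

We will use the one-dimensional Hardy inequalities
\begin{equation}\label{hardy}
\int_0^1y^{2j}u^2dy\leq C_j\int_0^1y^{2j+2}(u')^2dy+C_j\int_{1/2}^1u^2dy,\qquad u\in C^1((0,1]),\quad j\geq0.
\end{equation}

The first lemma is the usual chain of balls argument \cite{ARRV}, carried out at all scales together.

\begin{lemma}\label{l41}
There is $\mu\in(0,1)$ such that every $w\in L^2(\R^{n+1})$ which is a solution in $\R^{n+1}\setminus\overline\Om$ satisfies
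\[
\|w\|_{A_\theta}\leq C\|w\|_{\R^{n+1}}^{1-\mu}\|w\|_{\lo}^{\mu}.
\]
\end{lemma}

\begin{proof}
For a harmonic function $W$, the logarithm of $\int_{B(\rho)}|W|^2$ is convex in $\log\rho$. We apply this to $we^{imz}$ with the radii $\rho$, $3\rho$, $9\rho$. For a solution in $B(Y,9\rho)$ this gives
\begin{equation}\label{three}
\|w\|_{B(Y,2\rho)}\leq C\|w\|_{B(Y,\rho)}^{1/2}\|w\|_{B(Y,9\rho)}^{1/2}.
\end{equation}

Let $X=(x,y)\in A_\theta$, $r=\delta(X)$ and $\rho=\min(\theta,\kappa)r/20$. Let $\xi\in\partial\Om$ be nearest to $X$, and choose a ball $B(x',\kappa r)\subset B(\xi,r)\setminus\Om$ in $\R^n$. The polygonal path through
\[
(x',-r),\quad(x',2r),\quad(x,2r),\quad X
\]
has length at most $7r$, and its distance from $\Om$ is at least $20\rho$. We iterate (\ref{three}) along it in steps of length at most $\rho$. The number of steps is bounded in terms of $n$ and $\kappa$, so
\[
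\|w\|_{B(X,\rho)}\leq C\|w\|_{N(X)}^{1-\mu}\|w\|_{N(X)\cap\lo}^{\mu},
\]
where $N(X)=\{Y:|Y-X|<5r,\ \dist(Y,\partial\Om)>\rho\}$.

Choose a maximal family of points $X_j\in A_\theta$ for which the balls $B(X_j,\rho_j/5)$ are disjoint. The balls $B(X_j,\rho_j)$ cover $A_\theta$. The sets $N(X_j)$ have bounded overlap, because the distance to $\partial\Om$ is comparable to $\rho_j$ on $N(X_j)$. Squaring, summing and using H\"older's inequality, we get the result.
\end{proof}

Next we pass from $A_\theta$ to the boundary. The estimate is of the type proved in \cite{P}. We need the exact power of $s$, uniformly in $m$.

\begin{lemma}\label{l42}
For a solution $w$ in $B_q^+$ and $s\geq1$,
\[
\ell_q^{-1}\|yw\|_{q\times(0,\ell_q)}\leq\frac Cs\|w\|_{B_q^+}+C\,2^s\|w\|_{B_q\cap\{y>\ell_q/4\}}.
\]
\end{lemma}

\begin{proof}
We may take $\ell_q=1$. Let $W$ be harmonic in the unit ball of $\R^{n+2}$, and let $b=\frac32(n+1)$. Then
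\begin{equation}\label{sph}
\int_{|Z|<1}(1-|Z|^2)^b|W|^2\leq\frac1{s^2}\int_{|Z|<1}(1-|Z|^2)^b|\nabla W|^2+C4^s\int_{|Z|<1/2}|W|^2 .
\end{equation}
To see this, expand $W=\sum W_k$ in homogeneous harmonic polynomials, which are orthogonal on spheres. The terms with $k>s$ are controlled by $Z\cdot\nabla W=\sum kW_k$. Those with $k\leq s$ are controlled by their integrals over $|Z|<\frac12$.

We apply (\ref{sph}) to $W=e^{imz}\partial_y^nw$ in the unit ball with centre $(x_0,1,0)$, and integrate over $x_0\in3q$. Note that for $0<y<2$,
\[
\int_{\R^{n+1}}\big(1-|x-x_0|^2-z^2-(1-y)^2\big)_+^b\,dx_0\,dz=c_n(2y-y^2)^{2n+2},
\]
and that for $x\in q$ only $x_0\in3q$ contributes. We obtain
\[
\int_{q\times(0,1)}y^{2n+2}|\partial_y^nw|^2\leq\frac C{s^2}\int_{5q\times(0,2)}y^{2n+2}|D\partial_y^nw|^2+C4^s\int_{5q\times(\frac12,\frac32)}|\partial_y^nw|^2 .
\]
By interior estimates on balls of radius comparable to $y$, the first integral on the right is at most $C\|w\|^2_{B_q^+}$. Likewise, for $j\leq n$ the integral of $|\partial_y^jw|^2$ over $5q\times(\frac12,\frac32)$ is at most $C\|w\|^2_{B_q\cap\{y>1/4\}}$. It remains to apply (\ref{hardy}) to $\partial_y^{j-1}w$ for $j=1,\dots,n$.
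\end{proof}

Together the two lemmas give the main estimate of this section.

\begin{prop}\label{p43}
Let $\ph,h\in C_0^\infty(\Om)$, $u=\PP\ph$ and $v=\PP\om^{-1}h$. Then for all $\tau>0$,
\begin{align}
\int_{\up}(1+\tau\sigma)^2|Du|^2&\leq C\big(\|\ph\|_+^2+\sinh^2\!\tau\;e_+(\ph)^2\big),\label{keyu}\\
\int_{\up}(1+\tau\sigma)^2|Dv|^2&\leq C\big(\|h\|_-^2+\sinh^2\!\tau\;e_-(h)^2\big).\label{keyv}
\end{align}
\end{prop}

\begin{proof}
Let $w$ be as in Lemma \ref{l41}. Summing Lemma \ref{l42} over the cubes gives
\[
\|\sigma w\|_{\up}\leq Cs^{-1}\|w\|_{\up}+C2^s\|w\|_{A_\theta}.
\]
By Lemma \ref{l41} and Young's inequality there is $C_1$ such that
\begin{equation}\label{key}
\|\sigma w\|_{\up}\leq\frac Cs\|w\|_{\R^{n+1}}+e^{C_1s}\|w\|_{\lo},\qquad s\geq1.
\end{equation}

Let $U$ be the sum of the odd reflection of $u$ and the even reflection of $v$. It is a solution in $\R^{n+1}\setminus\overline\Om$. It equals $u+v$ in $\up$, and the mirror image of $v-u$ in $\lo$. With $\eps=\|\ph-\om^{-1}h\|_+$ we have
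\[
\|DU\|_{\lo}=\|D(u-v)\|_{\up}=\eps,\qquad\|DU\|_{\R^{n+1}}\leq2\min(\|\ph\|_+,\|h\|_-)+2\eps .
\]
Apply (\ref{key}) to the components of $DU$ with $s=1+\tau/(2C_1)$, and multiply by $\tau$. Since $\tau e^{\tau/2}\leq C\cosh\tau$, we get
\[
\tau\|\sigma Du\|_{\up}+\tau\|\sigma Dv\|_{\up}\leq C\min(\|\ph\|_+,\|h\|_-)+C\eps\cosh\tau .
\]
Taking the infimum over $h$ and using $e_+(\ph)\le\|\ph\|_+$ gives (\ref{keyu}). Taking the infimum over $\ph$ gives (\ref{keyv}).
\end{proof}

We also need a Hardy inequality with the weight $\sigma$.

\begin{lemma}\label{l44}
If $\ph\in C_0^\infty(\Om)$ and $u=\PP\ph$, then
\[
\sum_q\ell_q^{-2}\int_{2q\times(0,\ell_q)}u^2\leq C\int_{\up}\sigma^2|\nabla u|^2 .
\]
\end{lemma}

\begin{proof}
By (\ref{hardy}) with $j=0$, it is enough to bound the integrals over $2q\times(\ell_q/2,\ell_q)$. By (\ref{cork}) there are $K=K(n)\geq2$ and a ball $E_q\subset Kq$ of radius $\kappa\ell_q/2$ whose double does not meet $\Om$. Let
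\[
T_q=\big(Kq\times(\ell_q/2,\ell_q)\big)\cup\big(E_q\times(0,\ell_q)\big).
\]
Since $u=0$ on $E_q$, Poincar\'e's inequality gives $\|u\|_{T_q}\leq C\ell_q\|\nabla u\|_{T_q}$. On $T_q$ we have $\sigma\geq c$ and $\delta\sim\ell_q$. In particular the sets $T_q$ have bounded overlap, and we may sum over $q$.
\end{proof}

\section{The Upper Bound}\label{s5}

We now prove the rest of Theorem \ref{th1}, and Theorem \ref{th2}. We write the numerators in (\ref{ab}) as integrals over $\up$ that carry a factor $y$. Then we use Proposition \ref{p43} and the identity
\begin{equation}\label{tau}
\int_0^\infty\frac{d\tau}{(1+\tau\sigma)^2}=\frac1\sigma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1} part (ii)]
We may assume that the right hand side of (\ref{upper}) is finite.

\emph{The term $\alpha$.} For a cube $q$ of side $\ell$, let $g_q=g1_q$ and $G=\exp(-y(\om^2+\ell^{-2})^{1/2})g_q$. Put $Y_q^2=|DG|^2+\ell^{-2}G^2$. By Plancherel's theorem,
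\begin{equation}\label{lp}
\int_{\up}y\,Y_q^2=\frac12\int_qg^2 .
\end{equation}
Let $\zeta$ be a smooth cutoff at scale $\ell$, equal to $1$ near $q\times\{0\}$ and supported in $P_q=2q\times[0,\ell)$. Let $\ph\in C_0^\infty(\Om)$ and $u=\PP\ph$. Two integrations by parts give
\[
\pr{g_q}{\ph}=\int_{\up}y\,\Delta(\zeta Gu)=\int_{\up}y\,\big[2\nabla(\zeta G)\cdot\nabla u+u\,(\Delta+m^2)(\zeta G)\big].
\]
Since $\Delta G=(m^2+\ell^{-2})G$, it follows that
\[
|\pr{g_q}{\ph}|\leq C\int_{P_q}y\,Y_q\,\big(|Du|+\ell^{-1}|u|\big).
\]
This is obtained first for $g_q\in C_0^\infty(q)$, and extends to $L^2(q)$ by (\ref{lp}). By Lemma \ref{l44} and $\sigma\le1$,
\[
\sum_q\int_{P_q}(1+\tau\sigma)^2\big(|Du|^2+\ell_q^{-2}u^2\big)\leq C\int_{\up}(1+\tau\sigma)^2|Du|^2 .
\]
We sum over $q$ and use the Cauchy--Schwarz inequality and (\ref{keyu}) to get
\[
\alpha(\tau,g)\leq C\sum_q\int_{P_q}\frac{y^2Y_q^2}{(1+\tau\sigma)^2}.
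\]
As $\sigma\sim y/\ell_q$ on $P_q$, (\ref{tau}) and (\ref{lp}) yield
\begin{equation}\label{alphabd}
\int_0^\infty\alpha(\tau,g)\,d\tau\leq C\sum_q\ell_q\int_qg^2\leq C\int_\Om d\,g^2 .
\end{equation}

\emph{The term $\beta$.} This depends only on $f|_\Om$, so we may assume $\|f\|_+=\|f\|_{+,\Om}$. Then $\om f=0$ in $\R^n\setminus\overline\Om$. Hence the even reflection of $F=\PP f$ is a solution in $\R^{n+1}\setminus\overline\Om$. For $h\in C_0^\infty(\Om)$ and $v=\PP\om^{-1}h$, Plancherel's theorem gives
\[
\pr{f}{h}=-2\int_{\up}y\,D\partial_yF\cdot Dv .
\]
From (\ref{keyv}), (\ref{tau}) and $\sigma\geq y/\delta$ we obtain
\begin{equation}\label{betabd}
\int_0^\infty\beta(\tau,f)\,d\tau\leq C\int_{\up}y\,\delta\,|D\partial_yF|^2 .
\end{equation}
For $X\in A_\theta$, the reflected function is a solution in $B(X,\theta\delta(X))$. By interior estimates, $A_\theta$ therefore contributes at most $C\|DF\|^2_{\up}=C\|f\|_{+,\Om}^2$ to (\ref{betabd}).

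It remains to treat the boxes $q\times(0,\ell_q)$. Let $w$ be one of $\partial_{x_j}F$, $mF$. By the equation, $|D\partial_yF|^2$ is at most $C$ times the sum of the corresponding $|Dw|^2$. Now let $\zeta$ be a cutoff at scale $\ell_q$, equal to $1$ on the box and supported in $2q\times[0,2\ell_q)$. Since $\Delta(w^2)=2|Dw|^2$, Green's formula gives
\[
2\int_{\up}y\zeta^2|Dw|^2=\int_{\up}w^2\Delta(y\zeta^2)+\int_{\R^n}\zeta^2w^2dx\leq\frac C{\ell_q}\|DF\|^2_{B_q^+}+\int_{2q}\big(|\nabla f|^2+m^2f^2\big)dx .
\]
To justify this, apply the formula to $w(x,y+\eps)$ and let $\eps\to0$. The boundary values converge in $L^2(2q)$, because $f$ is the sum of an $H^1$ function and a function vanishing near $\overline{2q}$. We multiply by $\ell_q$ and sum over $q$. Together with (\ref{alphabd}), (\ref{betabd}) and (\ref{formula}), this proves (\ref{upper}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
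In each case (\ref{cork}) holds, so we only have to estimate $\|f\|_{+,\Om}$.

(i) Let $\Om=\{x_n>\Gamma(x')\}$, so that $d\sim x_n-\Gamma(x')$. On $\up$ define
\[
F(x,y)=f\Big(x',\ \Gamma(x')+\sqrt{(x_n-\Gamma(x'))^2+y^2}\Big).
\]
Flattening the boundary and using polar coordinates, we find $\int|DF|^2\leq C\int_\Om d\,(|\nabla f|^2+m^2f^2)$. If this is finite, the trace of $F$ belongs to $\HH_+$ and equals $f$ in $\Om$. (For $m=0$ it belongs to $\HH_+$ up to a constant. The constant is zero because $\HH_+\subset L^{2n/(n-1)}$ and $\Om$ has infinite measure.) Hence $\|f\|^2_{+,\Om}\leq C\int_\Om d\,T_{00}$.

(ii) We use a fine partition of unity, and extend each boundary piece as in (i). This gives $\|f\|^2_{+,\Om}\leq C\int_\Om d\,T_{00}+C\int_\Om f^2$. Conversely, $\int_\Om f^2\leq C\|f\|^2_{+,\Om}$ by the embedding $\HH_+\subset L^{2n/(n-1)}$, which is uniform in $m$.

(iii) Every ball of radius $2R_{in}$ centred in $\Om$ contains a ball of radius $\kappa R_{in}$ on which $f=0$. By Poincar\'e's inequality, $\|f\|_{\R^n}\leq CR_{in}\|\nabla f\|_{\R^n}$. Therefore $\|f\|_+^2\leq\|f\|_{\R^n}\|\om f\|_{\R^n}\leq CR_{in}\int_\Om T_{00}$.
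\end{proof}

\section{The Ball}\label{s6}

In this section we prove Theorem \ref{th3}. After separating variables we use polar coordinates around the boundary point, and regard the angle as time. The resulting equation has monotone coefficients. We first study such equations in finite dimensions.

\subsection{A Comparison Principle}

Let $W(r)$, $0\leq r\leq\pi$, be a continuous nondecreasing family of positive definite real symmetric matrices. Set $E_r[u]=\int_0^r(|u'|^2+u\cdot Wu)$, and define symmetric matrices $A(r)$, $B(r)$ by
\[
\ph\cdot A\ph=\min\{E_r[u]:u(r)=\ph,\ u(0)=0\},\qquad\ph\cdot B\ph=\min\{E_r[u]:u(r)=\ph\}.
\]
We have $0<B<A$, since a common minimizer would satisfy $u(0)=u'(0)=0$.

\begin{lemma}\label{l61}
For $0<r\leq\pi$,
\[
N:=\int_0^1(A-t^2B)^{-1}dt\leq rI,\qquad L:=\int_0^1(B^{-1}-t^2A^{-1})^{-1}dt\leq rW(r).
\]
\end{lemma}

\begin{proof}
Introduce the block matrices
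\[
K=\begin{pmatrix}L&0\\0&N\end{pmatrix},\qquad Z=\begin{pmatrix}W&0\\0&I\end{pmatrix},\qquad\Sigma=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad Y=\Sigma K,\qquad X=\Sigma Z .
\]
We have to show that $K\leq rZ$.

Extend $W$ evenly. Let $T(r)$ be the matrix that maps $(u,u')(-r)$ to $(u,u')(r)$ whenever $u''=Wu$. Then $T(0)=I$ and $T'=XT+TX$. Looking at odd and even $u$, we see that
\[
T(-\ph,A\ph)=(\ph,A\ph),\qquad T(\ph,-B\ph)=(\ph,B\ph).
\]
Write $A=P^tP$ and $B=P^tb^2P$, where $b=\tanh k$ and $k$ is diagonal and positive. In the coordinates $(Pu,(P^t)^{-1}u')$ these relations give
\[
T=(1-b^2)^{-1}\begin{pmatrix}1+b^2&2\\2b^2&1+b^2\end{pmatrix}=\exp\begin{pmatrix}0&2k/b\\2kb&0\end{pmatrix}.
\]
On the other hand $N=P^{-1}(k/b)(P^t)^{-1}$ and $L=P^t(kb)P$. Thus $T=e^{2Y}$, and $Y$ is diagonalizable with real eigenvalues $y_j$. In particular $K$ is $C^1$, and $K(r)=rZ(0)+o(r)$ as $r\to0$.

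We differentiate $T=e^{2Y}$ and write the result in an eigenbasis of $Y(r)$. This gives
\[
Y'_{jl}=(y_j-y_l)\coth(y_j-y_l)\,X_{jl}.
\]
With the probability measures $d\mu_p=\frac{p\pi}2e^{-p\pi|s|}ds$ we have
\[
z\coth z=1+2\sum_{p\geq1}\frac{z^2}{z^2+p^2\pi^2}=1+2\sum_{p\geq1}\int_\R(1-e^{-isz})\,d\mu_p(s).
\]
Let $U_s=e^{isY}$. Then $\Sigma U_s^{-1}\Sigma=U_s^*$ and $U_s^*KU_s=K$. Multiplying the formula for $Y'$ by $\Sigma$, we arrive at
\begin{equation}\label{flow}
K'=Z+2\sum_{p\geq1}\int_\R\big(Z-U_s^*ZU_s\big)\,d\mu_p(s).
\end{equation}

Write $K[v]=v^*Kv$ for complex vectors $v$, and fix $\lambda>1$. We have $K<\lambda rZ$ for small $r>0$. Suppose that this strict inequality first fails at $r_0$. There $K\leq\lambda r_0Z$, with equality on some $v\neq0$. Hence at $r_0$,
\[
\lambda r_0Z[U_sv]\geq K[U_sv]=K[v]=\lambda r_0Z[v],
\]
and (\ref{flow}) gives $K'(r_0)[v]\leq Z(r_0)[v]$. But $Z$ is nondecreasing, so $K(r)[v]\leq\lambda rZ(r_0)[v]$ for $r\leq r_0$, with equality at $r_0$. This gives $K'(r_0)[v]\geq\lambda Z(r_0)[v]$, a contradiction. We conclude by letting $\lambda\to1$.
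\end{proof}

\subsection{The Half Line \& the Ball}

We will pass to the limit in (\ref{IJ}) several times, always in the same way. Suppose that for each pair of test functions the expression in brackets is at most the lower limit of the approximating suprema. Then so are $I_t$ and $J_t$. By Fatou's lemma, upper bounds for their integrals are preserved.

\begin{prop}\label{p62}
Let $V$ be continuous, bounded and nondecreasing on $\R$, with $\inf V>0$. Define $I_t$ and $J_t$ by (\ref{IJ}), with $\Om=(0,\infty)$ and $\om=(-\partial_x^2+V)^{1/2}$. Then
\[
\int_0^1I_t(g)\,dt\leq\pi\int_0^\infty x\,g^2dx,\qquad\int_0^1J_t(f)\,dt\leq\pi\int_0^\infty x\,(f'^2+Vf^2)\,dx .
\]
\end{prop}

\begin{proof}
Let $E[u]=\int_{\R^2_+}(|\nabla u|^2+V(x)u^2)$ on $H^1(\R^2_+)$. By the spectral theorem,
\begin{equation}\label{var}
\pr{\ph}{\om\ph}=\min_{u(\cdot,0)=\ph}E[u],\qquad\pr{h}{\om^{-1}h}=\max_u\big(2\pr{h}{u(\cdot,0)}-E[u]\big).
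\end{equation}
Put $x=-\rho\cos r$, $y=\rho\sin r$, and view $u$ as a function of $r\in(0,\pi)$ with values in $L^2(d\rho/\rho)$. Then
\[
E[u]=\int_0^\pi\big(|u'|^2+W(r)[u]\big)dr,\qquad W(r)[\psi]=\int_0^\infty\rho\,\big(\psi'^2+V(-\rho\cos r)\psi^2\big)d\rho,
\]
and $W$ is nondecreasing in $r$.

Choose increasing finite-dimensional spaces $\mathcal V_j\subset C_0^\infty(0,\infty)$ whose union contains a dense subset of $H_0^1(1/k,k)$ for every $k$. We give them the scalar product of $L^2(d\rho/\rho)$. Let $A_j$, $B_j$ be the matrices $A(\pi)$, $B(\pi)$ for the restriction of $W$ to $\mathcal V_j$.

Fix $\ph,h\in C_0^\infty(0,\infty)$. Let $g_j,h_j\in\mathcal V_j$ represent the functionals $\pr{g}{\cdot}$ and $\pr{h}{\cdot}$. Then $|g_j|^2\leq\int xg^2$. Restricting the maximum in (\ref{var}) to $\mathcal V_j$-valued functions, we get
\[
h_j\cdot B_j^{-1}h_j\leq\pr{h}{\om^{-1}h}.
\]
The trace of the minimizer in (\ref{var}) vanishes near $(-\infty,0]$. So the minimizer can be approximated in $H^1$ by smooth functions whose compact support avoids this half line, and then by $\mathcal V_j$-valued functions vanishing at $r=0$. Their values $\ph_j$ at $r=\pi$ satisfy
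\[
\limsup\ph_j\cdot A_j\ph_j\leq\pr{\ph}{\om\ph}.
\]
We can also arrange that $\ph_j\to\ph$ in $L^2(d\rho/\rho)$. Indeed, the first approximation can be made with trace exactly $\ph$, and the second takes place in a fixed annulus. Now
\[
2g_j\cdot\ph_j-\ph_j\cdot A_j\ph_j-h_j\cdot B_j^{-1}h_j+2t\,\ph_j\cdot h_j\leq g_j\cdot(A_j-t^2B_j)^{-1}g_j .
\]
It follows that $I_t(g)\leq\liminf g_j\cdot(A_j-t^2B_j)^{-1}g_j$. Lemma \ref{l61} gives the first inequality.

For the second, $C_0^\infty(0,\infty)$ is dense in the space defined by $W(\pi)$, because points have zero capacity in the plane. Choose $f_j\in\mathcal V_j$ converging to $f$ in this norm. As before, $J_t(f)\leq\liminf f_j\cdot(B_j^{-1}-t^2A_j^{-1})^{-1}f_j$, and we apply Lemma \ref{l61} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(i) We assume that the right hand side is finite. As $m\to0$, $Q_t(\ph,h)$ converges to its massless value, so it suffices to treat $m>0$. Let $a=\frac{n-1}2\geq1$. Expand $f=\sum r^{-a}f_\nu(r)Y_\nu$ in orthonormal spherical harmonics, and $g$ in the same way. On a component of degree $l$, the operator $\om^2$ becomes
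\[
-\partial_r^2+m^2+\frac{c_\nu}{r^2},\qquad c_\nu=a(a-1)+l(l+n-2)\geq0,
\]
with form domain $H_0^1(0,\infty)$. In (\ref{IJ}) we may restrict the test functions to finite sums of components in $C_0^\infty(0,R)$, since these are dense. So $I_t$ and $J_t$ are the sums of the corresponding quantities for the components.

Fix $\nu$, put $x=R-r$, and extend $f_\nu$ and $g_\nu$ by zero for $x>R$. Because $c_\nu\geq0$, the potentials
\[
V_k(x)=m^2+\frac{c_\nu}{((R-x)_++1/k)^2}+k\min\big((x-R)_+,1\big)
\]
satisfy the hypotheses of Proposition \ref{p62}. This is where $n\geq3$ is needed. The forms of $\om_k^2=-\partial_x^2+V_k$ increase to the form of our component operator, which has domain $H_0^1(-\infty,R)$. By the monotone convergence theorem for forms \cite{Si}, $\om_k^{-2}$ converges strongly to $\om^{-2}\oplus0$ on $L^2(-\infty,R)\oplus L^2(R,\infty)$. Hence for $\ph,h\in C_0^\infty(0,R)$,
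\[
\pr{h}{\om_k^{-1}h}\to\pr{h}{\om^{-1}h},\qquad\pr{\ph}{\om_k\ph}\leq\pr{\ph}{\om\ph},
\]
the second by (\ref{var}). We apply Proposition \ref{p62}, let $k\to\infty$, and sum over $\nu$:
\[
S(\Phi|B_R)\leq\pi\sum_\nu\int_0^R(R-r)\Big(g_\nu^2+f_\nu'^2+\Big(m^2+\frac{c_\nu}{r^2}\Big)f_\nu^2\Big)dr .
\]
Finally,
\[
f_\nu'^2+\frac{a(a-1)}{r^2}f_\nu^2=r^{2a}\big((r^{-a}f_\nu)'\big)^2+\Big(\frac{af_\nu^2}r\Big)'.
\]
We integrate the last term by parts. There are no boundary terms, since $f_\nu^2=o(r)$ at $0$ and $f_\nu^2=O(|\log(R-r)|)$ at $R$. This gives (\ref{ball}).

(ii) The divergence theorem for the field $f^2x/r$ gives
\[
2a\int_{B_R}\frac{f^2}r=\int_{\partial B_R}f^2-2\int_{B_R}f\,\partial_rf\leq\int_{\partial B_R}f^2+\int_{B_R}r|\nabla f|^2+\int_{B_R}\frac{f^2}r .
\]
As $2a-1\geq a$, the last term of (\ref{ball}) is at most $2\pi\int_{B_R}r\,T_{00}+\pi\int_{\partial B_R}f^2$. This proves (\ref{bek2}).
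\end{proof}

\section{The Large Mass Limit}\label{s7}

In this section we prove Theorem \ref{th4}. The test functions are built from the following lemma, which is proved in subsection \ref{a2}.

\begin{lemma}\label{l71}
For every $\eps>0$ there are $\eta>0$ and a real entire function $G$, of exponential type at most $(1+\eps)\eta$, such that
\[
G(1)=1,\qquad|G|\leq1\ \text{ on }\R,\qquad|G|\leq e^{-\pi\eta}\ \text{ on }(-\infty,-1].
\]
\end{lemma}

For $s>0$ put $a_m(s,g)=m\,\alpha(\pi ms,g)$ and $b_m(s,f)=m^{-1}\beta(\pi ms,f)$. By (\ref{formula}),
\begin{equation}\label{sm}
S(\Phi_m|\Om)=\pi\int_0^\infty\big(a_m(s,g)+b_m(s,f)\big)\,ds .
\end{equation}
Dropping $e_\pm$ in (\ref{ab}), we see that for $f,g\in C_0^\infty(\R^n)$,
\begin{equation}\label{triv}
a_m(s,g)\leq\int g^2,\qquad\limsup_{m\to\infty}b_m(s,f)\leq\int f^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th4} part (i)]
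By (\ref{sm}) and Fatou's lemma, it is enough to show that for every $s>0$,
\begin{equation}\label{liminf}
\liminf a_m(s,g)\geq\int_{\{d>s\}}g^2,\qquad\liminf b_m(s,f)\geq\int_{\{d>s\}}f^2 .
\end{equation}
Let $0\ne\psi\in C_0^\infty(\{d>s\})$, and choose $\eps>0$ with $d>(1+\eps)^2s$ on its support. With $G$ and $\eta$ from Lemma \ref{l71}, set
\[
F(z)=G(z/m)^N,\qquad N=\lfloor(1+\eps)sm/\eta\rfloor,
\]
\[
\ph_m=\big(F(\om)+F(-\om)\big)\psi,\qquad h_m=\om\big(F(\om)-F(-\om)\big)\psi .
\]
The two multipliers are even entire functions of $\om$, of type at most $(1+\eps)^2s$, and polynomially bounded on $\R$. By the Paley--Wiener theorem, they enlarge the support of $\psi$ by at most this amount. So $\ph_m,h_m\in C_0^\infty(\Om)$.

Since $\ph_m-\om^{-1}h_m=2F(-\om)\psi$ and $\om\geq m$, we have
\[
e_+(\ph_m)+e_-(h_m)\leq C\sqrt m\,e^{-(1+\eps)\pi sm}.
\]
Thus the second terms in the denominators of (\ref{ab}) tend to zero when $\tau=\pi ms$. For a fixed frequency, $\om/m=1+O(m^{-2})$ and $N=O(m)$, so $F(\om)\to1$. By dominated convergence, $\ph_m\to\psi$ and $h_m/m\to\psi$ in $L^2$. Moreover $\|\ph_m\|_+^2/m$ and $\|h_m\|_-^2/m$ both tend to $\int\psi^2$. Therefore
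\[
\liminf a_m(s,g)\geq\frac{\pr{g}{\psi}^2}{\pr{\psi}{\psi}},\qquad\liminf b_m(s,f)\geq\frac{\pr{f}{\psi}^2}{\pr{\psi}{\psi}}.
\]
Taking the supremum over $\psi$ gives (\ref{liminf}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4} part (ii)]
We treat $a_m$; the same argument applies to $b_m$.

Consider first a half space $\{l>0\}$, where $l$ is affine and $|\nabla l|=1$. Denote its function by $a_m^l$. By (\ref{bw}),
\[
\lim_{m\to\infty}\int_0^\infty a^l_m(s,g)\,ds=\int l_+\,g^2=\int_0^\infty\int_{\{l>s\}}g^2\,dx\,ds .
\]
Together with (\ref{liminf}), this forces
\begin{equation}\label{L1}
a_m^l(s,g)\longrightarrow\int_{\{l>s\}}g^2\qquad\text{in }L^1(ds).
\end{equation}
Since $a_m^l$ is nonincreasing in $s$, it follows that $a_m^l(s,g)\to0$ whenever $g\in C_0^\infty(\{l<s\})$.

Now let $\Om$ be convex and $0<s'<s$. Every $x\in\R^n$ with $d(x)<s$ satisfies $l(x)<s$ for some half space $\{l>0\}$ containing $\Om$. By a partition of unity we can write $g=g_0+g_1+\dots+g_k$. Here $|g_0|\leq|g|$ and $g_0$ is supported in $\{d>s'\}$, while $g_j\in C_0^\infty(\{l_j<s\})$ and $\Om\subset\{l_j>0\}$ for $j\geq1$. Then $a_m(s,g_j)\leq a_m^{l_j}(s,g_j)\to0$ for $j\ge1$. As $a_m^{1/2}$ is a seminorm, (\ref{triv}) gives $\limsup a_m(s,g)\leq\int_{\{d>s'\}}g^2$.

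Letting $s'\to s$ and using (\ref{liminf}), we find $a_m(s,g)\to\int_{\{d>s\}}g^2$ for almost every $s$. Moreover $a_m\leq a_m^l$ for a fixed half space containing $\Om$. By (\ref{L1}) we may therefore pass to the limit in (\ref{sm}).
\end{proof}

\section{Appendix}

\subsection{The Entropy of a Vector}\label{a1}

Let $H$ be a closed real subspace of a complex Hilbert space, and let $H'$ be its symplectic complement. We show that the relative entropy of the coherent state of $\Phi$ on the algebra of $H$ is
\begin{equation}\label{abstract}
S(\Phi|H)=2\int_0^\infty\sup_{0\neq\xi\in H}\frac{(\mathrm{Im}(\Phi,\xi))^2}{\|\xi\|^2+\sinh^2\!\tau\,\dist(i\xi,H)^2}\,d\tau .
\end{equation}
In our setting $\xi=(\ph,h)$, and
\[
|\mathrm{Im}(\Phi,\xi)|=\tfrac12|\pr{g}{\ph}-\pr{f}{h}|,\qquad\dist(i\xi,H)^2=\tfrac12\big(e_+(\ph)^2+e_-(h)^2\big).
\]
So (\ref{abstract}) is the first equality in (\ref{formula}).

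Let $\Pi$ be the real orthogonal projection onto $H$, and put $\eta=\Pi i\Phi$. Then $|\mathrm{Im}(\Phi,\xi)|=|\mathrm{Re}(\eta,\xi)|$ for $\xi\in H$. By \cite[Section 2]{BCD}, the Hilbert space is the orthogonal sum of four complex subspaces which reduce $H$, and $S$ is additive over them. So is the right hand side of (\ref{abstract}). On the first three the entropy is computed in \cite{BCD}:
\begin{itemize}
\item on $(H+iH)^\perp$ it is $0$;
\item on $H\cap iH$ it is infinite for $\Phi\neq0$, and there $\dist(i\xi,H)=0$;
\item on the complex span of $H\cap H'$ it is $2\|\eta\|^2$, and there $\dist(i\xi,H)=\|\xi\|$.
\end{itemize}
These values agree with (\ref{abstract}).

On the fourth subspace $H$ is standard and $H\cap H'=\{0\}$. Let $K=-\log\Delta_H$. The subspace $H$ is invariant under bounded even real functions of $K$, and under $i$ times bounded odd ones. For $\xi\in H$, the vector $\xi-\tanh(K/2)\xi=\Delta_H^{1/2}\cosh(K/2)^{-1}\xi$ lies in $H'$. Since $iH'$ is the real orthogonal complement of $H$, we get
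\[
\Pi i\xi=i\tanh(K/2)\xi,\qquad\dist(i\xi,H)=\|\cosh(K/2)^{-1}\xi\|.
\]
Hence the right hand side of (\ref{abstract}) equals
\begin{equation}\label{coth}
2\int_0^\infty\Big(\eta,\Big(1+\frac{\sinh^2\tau}{\cosh^2(K/2)}\Big)^{-1}\eta\Big)d\tau=\big(\eta,K\coth(K/2)\,\eta\big).
\end{equation}

We now use the following facts from \cite[Theorem 2.2, Proposition 2.5 and Theorem 4.5]{CLR}. If $\Phi$ lies in a spectral subspace $\eps<|K|<1/\eps$, then $\Phi=\xi+\xi'$ with $\xi\in H$, $\xi'\in H'$, and $S(\Phi|H)=(\xi,K\xi)$. For general $\Phi$, the entropy is the limit of the entropies of its projections onto these subspaces. The expression (\ref{coth}) has the same limit property, so it suffices to consider the first case. There $\eta=i\tanh(K/2)\xi$ and $iK\xi\in H$, so that
\[
\big(\eta,K\coth(K/2)\eta\big)=\mathrm{Re}(\Pi i\xi,iK\xi)=\mathrm{Re}(i\xi,iK\xi)=(\xi,K\xi).
\]
This proves (\ref{abstract}).

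\subsection{A Coulomb Wave Function}\label{a2}

Here we prove Lemma \ref{l71}. For $\eta>0$ let $u$ solve
\[
u''+p\,u=0,\qquad p(x)=1-\frac{2\eta}x,\qquad u(0)=0,\quad u'(0)=1.
\]
In the notation of \cite[Chapter 14]{AS},
\[
u(x)=\frac{F_0(\eta,x)}{C_0(\eta)},\qquad u(-x)=-\frac{F_0(-\eta,x)}{C_0(-\eta)},\qquad C_0(\eta)^2=\frac{2\pi\eta}{e^{2\pi\eta}-1}.
\]
Here $F_0$ is the regular Coulomb wave function, and $F_0^2+F_0'^2\to1$ as $x\to+\infty$. Also $u(x)=xe^{-ix}\,{}_1F_1(1-i\eta;2;2ix)$ is entire of exponential type $1$.

The function $E=u^2+u'^2/p$ satisfies $E'=-p'u'^2/p^2\leq0$ on $(-\infty,0)$ and on $(2\eta,\infty)$. Its limits at $\pm\infty$ are $C_0(\pm\eta)^{-2}$. On $(0,2\eta]$ the function $u$ is positive, increasing and convex. Let $x_0>2\eta$ be its first positive critical point. Then $|u|\leq u(x_0)$ on $[0,\infty)$, and $u(x_0)\geq C_0(\eta)^{-1}$. For $x\leq0$,
\[
|u(x)|\leq C_0(-\eta)^{-1}=e^{-\pi\eta}C_0(\eta)^{-1}\leq e^{-\pi\eta}u(x_0).
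\]
For $x\geq(2+\eps)\eta$ we have $p\geq\eps/(2+\eps)$. By Sturm's comparison theorem, $u$ has a zero at most $\pi\sqrt{(2+\eps)/\eps}$ beyond this point. So $x_0\leq2(1+\eps)\eta$ when $\eta$ is large. The function
\[
G(t)=\frac{u(x_0(1+t)/2)}{u(x_0)}
\]
then has all the required properties.

\end{document}
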